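\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Bounds on closed quasigeodesics for convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex polyhedron, Quasigeodesic, Curvature gap, Flat annulus, Shortest path}

\begin{document}
\begin{abstract}
We prove that every convex polyhedron with $n$ vertices carries a simple closed quasigeodesic made of at most $24n^2$ segments. This answers a question of Demaine, Hesterberg and Ku; earlier bounds depended on the shapes of the faces. We also give an algorithm that finds a simple closed quasigeodesic in time polynomial in $n$ and in the inverse of either the smallest curvature or the curvature gap, whatever the lengths of the edges.
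\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The surface $X$ of a \textit{convex polyhedron} is a sphere whose metric is flat outside a set $V$ of $n$ vertices. A vertex $v$ of total angle $\theta_v$ has \textit{curvature} $\omega_v=2\pi-\theta_v>0$. We write $\omega(A)$ for the total curvature of the vertices lying in a set $A$, so that $\omega(X)=4\pi$. Doubly covered convex polygons are allowed. The faces are cut into triangles along diagonals, which count as edges.

\begin{defn}
A \textit{closed quasigeodesic} is a closed polygonal curve on $X$ that makes an angle of at most $\pi$ on both sides at each of its points. Thus it is straight outside $V$. It is \textit{simple} if it is injective.
\end{defn}

Closed quasigeodesics always exist, by a theorem of Pogorelov \cite{Pog}. In 1990, O'Rourke and Wyman asked whether one of them, preferably a simple one, can be found in polynomial time (see \cite[Section~24.4]{DO}). Demaine, Hesterberg and Ku \cite[Section~1]{DHK} singled out a more basic question. Is there a function $s(n)$ such that every convex polyhedron with $n$ vertices has a closed quasigeodesic made of at most $s(n)$ segments in faces? Simplicity alone gives no bound, since isosceles tetrahedra have arbitrarily long simple closed geodesics.

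Our starting point is the work of Fu and Tahar \cite{FT}. They control simple trajectories through the \textit{curvature gap}
\[
\delta=\min_{I\subset V}\Big|1-\frac{\omega(I)}{2\pi}\Big|,
\]
which measures how far the curvature is from splitting into equal halves. We turn this splitting into a constraint and minimize length under it. The proofs have three ingredients:
\begin{enumerate}
\item \textit{balanced curves}, which leave at most half of the curvature in each complementary region, see Section~\ref{sec:balanced};
\item the \textit{chords} that such a curve cuts on an edge, see Section~\ref{sec:chords};
\item the \textit{flat annulus} that surrounds a curve when the splitting fails by a small amount, see Section~\ref{sec:annuli}.
\end{enumerate}

\begin{thm}\label{thm:MAIN}
On a convex polyhedron with $n$ vertices, one of the shortest simple closed quasigeodesics crosses every edge fewer than $8n$ times. In particular, it consists of at most $24n^2$ segments in faces.
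\end{thm}

Theorem~\ref{thm:MAIN} is proved in Section~\ref{sec:chords}. To compare it with earlier bounds, let $\varepsilon$ be the smallest curvature, $L$ the length of the longest edge, $\ell$ the smallest distance within a face from a vertex to a nonincident edge, and $\Delta$ the largest vertex degree. The bound of \cite{DHK} is $O(nL^2/(\varepsilon^2\ell^2))$, for a curve that may cross itself. The bound of Chartier and de Mesmay \cite{CdM} is $O(\Delta nL/\ell)$, for a curve that does not. Neither is bounded for fixed $n$. The bound $5n/\delta$ of \cite{FT} concerns Delaunay triangles and requires $\delta>0$.

All running times below refer to the real RAM with square roots, as in \cite{DHK}.

\begin{cor}\label{cor:search}
A shortest simple closed quasigeodesic of a convex polyhedron with $n$ vertices can be computed in time $2^{O(n\log n)}$.
\end{cor}

Theorem~\ref{thm:MAIN} also leads to a much faster algorithm.

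\begin{thm}\label{thm:MAIN2}
A simple closed quasigeodesic of a convex polyhedron with $n$ vertices can be computed in time polynomial in $n$ and $1/\max(\varepsilon,\delta)$. If $\delta>0$, a shortest one can be computed in time polynomial in $n$ and $1/\delta$.
\end{thm}

The proof is given in Section~\ref{sec:algorithm}. It rests on the computation of an almost straight closed curve in Section~\ref{sec:straight}. For comparison, the algorithm of \cite{DHK} takes time $O(nL^2\log n/(\varepsilon^2\ell^2))$ and its output need not be simple, while that of \cite{CdM} takes time $n^{O(\Delta nL/\ell)}$.

Theorem~\ref{thm:MAIN2} solves the problem of O'Rourke and Wyman for polyhedra on which $\varepsilon$ or $\delta$ is at least $n^{-O(1)}$. We do not solve it in general: when both are exponentially small, our bounds are exponential. We also do not know whether $24n^2$ can be replaced by $O(n)$, as suggested in \cite{DHK}.

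Several ideas come from elsewhere. Minimizing length among curves that bisect the curvature was proposed by Poincar\'e \cite{Poi} and carried out for smooth convex surfaces by Croke \cite{Cr}. Our treatment of self-intersecting competitors is a polyhedral counterpart of a theorem of Calabi and Cao \cite{CC}. The existence of a simple closed quasigeodesic through at most one vertex was conjectured by O'Rourke and V\^ilcu \cite{OV,OV2}; here it is only a tool, proved in Proposition~\ref{prop:shortest}. Directions are already discretized in \cite{DHK}, and our pruning rule is adapted from Chen and Han \cite{CH}.

\section{Balanced curves}\label{sec:balanced}

A \textit{saddle connection} is a geodesic segment whose ends, and no other points, are vertices. When a polygonal curve passes through a vertex, one of its two angles there is less than $\pi$. We can then shorten the curve by \textit{cutting this corner}, which leaves the vertex on the other side. If $R$ is an open disk with polygonal boundary and interior angles $\alpha_i$, the Gauss-Bonnet formula reads
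\begin{equation}\label{equ:GB}
\omega(R)=2\pi-\sum_i(\pi-\alpha_i).
\end{equation}

\subsection{Regions and sides}

The \textit{regions} of a closed curve $\gamma$ are the components of $X\setminus\gamma$. The winding number of $\gamma$ is constant on each region and is defined up to an additive integer. Its parity divides $X\setminus\gamma$ into two \textit{sides}.

\begin{defn}
A closed curve is \textit{balanced} if each of its regions has curvature at most $2\pi$. It is \textit{strongly balanced} if each level set of its winding number has curvature at most $2\pi$. We denote by $W$ the infimum of the lengths of strongly balanced curves.
\end{defn}

Vertices lying on the curve are not counted. A curve is balanced if it is strongly balanced, or if both of its sides have curvature at most $2\pi$.

\begin{lem}\label{lem:reduction}
If $\gamma$ is a balanced polygonal curve, there is a strongly balanced curve that runs along $\gamma$ and uses no segment more often than $\gamma$ does. In particular $|\gamma|\geq W$.
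\end{lem}

\begin{proof}
We view $\gamma$ as a connected plane graph with even degrees, in which a repeated segment gives parallel edges. Color its faces black and white, so that each edge borders one face of each color.

If both colors have curvature at most $2\pi$, give every black face the sign $+$. Otherwise, say the black faces have total curvature more than $2\pi$. Order them as $F_1,F_2,\dots$ so that each one after the first shares a node with an earlier one. Let $j$ be the first index with $\omega(F_1\cup\dots\cup F_j)>2\pi$. Give the sign $+$ to $F_1,\dots,F_{j-1}$ and the sign $-$ to $F_j$.

Orient the boundary of each signed face according to its sign. These boundaries form a connected Eulerian directed graph. An Euler tour has winding number $\pm1$ on the signed faces and $0$ elsewhere. In both cases, each level set has curvature at most $2\pi$.
\end{proof}

\subsection{Shortest balanced curves}

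We regard a simple saddle connection traced back and forth as a Jordan curve with a collapsed side, on which both angles are zero.

\begin{prop}\label{prop:shortest}
There is a strongly balanced curve of length $W$ that meets $V$. Every such curve $\gamma$ is a possibly collapsed Jordan curve made of saddle connections, and one of the following holds:
\begin{enumerate}
\item $\gamma$ is a simple closed quasigeodesic through exactly one vertex;
\item all angles on one side of $\gamma$ equal $\pi$, so that the nearby parallel curves on this side are simple closed geodesics of length $W$.
\end{enumerate}
\end{prop}

\begin{proof}
A curve through all the vertices is strongly balanced, and a constant curve is not. The condition passes to uniform limits, because the winding numbers of vertices off the limit curve stabilize. So a minimizer exists, and it is straight outside $V$. If it avoids $V$, it is a closed geodesic, and we move it parallel to itself until it first meets a vertex. This must happen, since an immersed flat disk in $X\setminus V$ has radius at most the diameter of $X$. Now let $\gamma$ be any minimizer meeting $V$.

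\smallskip
\noindent\textbf{Step 1. Each vertex is visited at most once.}

A short excursion from a vertex to itself could be deleted, so $\gamma$ is a finite chain of saddle connections. If it visited $v$ twice, we could cut a corner at one visit. The vertex $v$ would stay on the curve, and the other winding numbers would not change.

It follows that two saddle connections of $\gamma$ can overlap only if $\gamma$ is one saddle connection traced back and forth. All other self-intersections are transverse and lie outside $V$.

\smallskip
\noindent\textbf{Step 2. Each side has curvature at most $2\pi$.}

This is clear for a doubled saddle connection, whose winding number is constant. In the other cases, suppose that the black side has curvature more than $2\pi$. Let $v$ be a vertex of $\gamma$ and $B$ the black region at $v$.

If the angle of $B$ at $v$ is less than $\pi$, cutting it moves $v$ to the white side and gives a shorter balanced curve. This contradicts Lemma~\ref{lem:reduction}. So the white angle is less than $\pi$. Cutting it adds $v$ to $B$, and the result cannot be balanced. Hence $\omega(B)+\omega_v>2\pi$. But then $\partial B$ is a balanced curve. It is shorter than $\gamma$, because $B$ is not the only black region. This is again a contradiction.

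\smallskip
\noindent\textbf{Step 3. There is no transverse crossing.}

At a crossing, we could reverse one of the two loops and round off a new corner. This shortens $\gamma$ without changing the side of any vertex, which contradicts Step~2 and Lemma~\ref{lem:reduction}.

\smallskip
\noindent\textbf{Step 4. The angles.}

Let $v_1,\dots,v_m$ be the vertices of $\gamma$, with curvatures $\omega_1\leq\dots\leq\omega_m$. Let $\alpha_i$ and $\beta_i$ be their angles on the two sides $A$ and $B$. By \eqref{equ:GB},
\[
a:=2\pi-\omega(A)=\sum_i(\pi-\alpha_i)\geq0,\qquad b:=2\pi-\omega(B)=\sum_i(\pi-\beta_i)\geq0,
\]
and $a+b=\sum_i\omega_i$. If $m=1$, this gives (1).

Let $m\geq2$. Since no shorter curve is balanced, $\alpha_i<\pi$ implies $\omega_i>b$, and $\beta_i<\pi$ implies $\omega_i>a$. We may assume that $\beta_1<\pi$. Then $a<\omega_1$, so $b>\omega_2+\dots+\omega_m\geq\omega_i$ for every $i$. Thus all $\alpha_i$ are at least $\pi$. As $a\geq0$, they all equal $\pi$, which gives (2).
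\end{proof}

\begin{cor}\label{cor:finish}
The shortest simple closed quasigeodesics have length $W$, and one of them contains at most one vertex. Such a curve can be computed in polynomial time from any balanced polygonal curve of length at most $W$ that meets $V$.
\end{cor}

\begin{proof}
Simple closed quasigeodesics are balanced by \eqref{equ:GB}, so the first claim follows from Lemma~\ref{lem:reduction} and Proposition~\ref{prop:shortest}. For the second, apply Lemma~\ref{lem:reduction} to the given curve. No segment is lost, since the length cannot drop below $W$. So Proposition~\ref{prop:shortest} applies to the result. In case (2), unfolding the triangles along the straight side gives a parallel geodesic.
\end{proof}

\section{Chords on an edge}\label{sec:chords}

Let $\gamma$ be a simple closed quasigeodesic of length $W$ through at most one vertex. It meets the interior of an edge $e$ transversely, at $N$ points called \textit{crossings}. We may assume that $N\geq3$. Let $\mu$ be the part of $e$ between the first and the last crossing. It is a straight segment in space, hence a shortest path on $X$.

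The crossings cut $\mu$ into \textit{chords}, which lie alternately in the two disks bounded by $\gamma$. We consider the plane graph $G=\gamma\cup\mu$ whose nodes are the crossings. The \textit{degree} of a face of $G$ is the number of chords on its boundary. A face is \textit{marked} if its closure meets $V$, and \textit{plain} if it is unmarked and of degree two.

The two ends of $e\setminus\mu$ run into marked faces. Therefore a plain face is a quadrilateral bounded by exactly four edges of $G$.

\subsection{Exchanging arcs and chords}

\begin{lem}\label{lem:exchange}
Every crossing other than the first and the last is a corner of a face that is not plain.
\end{lem}

\begin{proof}
Suppose that the four faces at a crossing $p_0$ are plain. Number the crossings $p_0,\dots,p_{N-1}$ along $\gamma$. The two chords at $p_0$ end at distinct points $p_j$ and $p_i$. Since the four faces are quadrilaterals, we may assume that $3\leq j<i\leq N-3$. Two of these faces are:
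\begin{itemize}
\item $Q$, bounded by the arcs $[p_0,p_1]$, $[p_{i-1},p_i]$ and the chords $p_0p_i$, $p_1p_{i-1}$;
\item $Q'$, bounded by the arcs $[p_{N-1},p_0]$, $[p_j,p_{j+1}]$ and the chords $p_0p_j$, $p_{j+1}p_{N-1}$.
\end{itemize}
Adding sets of edges modulo two, put
\[
\Gamma=\gamma+\partial Q+\partial Q',\qquad M=\mu+\partial Q+\partial Q'.
\]
These two sets partition the edges of $G$. The only nodes of odd degree in $M$ are the ends of $\mu$, so $M$ contains a path between them. Hence $|M|\geq|\mu|$, and $|\Gamma|\leq W$.

We check that $\Gamma$ is connected. If $j<i-1$, it contains the arcs $[p_1,p_j]$, $[p_{j+1},p_{i-1}]$ and $[p_i,p_{N-1}]$, of which the second may be a point. The chords $p_1p_{i-1}$ and $p_{j+1}p_{N-1}$ join these arcs, and the other two chords are attached to them. If $j=i-1$, the arc $[p_j,p_i]$ is added twice. Then $\Gamma$ contains all of $[p_1,p_{N-1}]$, and the four chords meet this arc.

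An Euler tour of $\Gamma$ is a closed curve. Since $Q$ and $Q'$ are unmarked, it contains the same vertices as $\gamma$ and divides the others into the same two sides. At $p_1$, the only edges of $\Gamma$ are the arc $[p_1,p_2]$ and the chord $p_1p_{i-1}$. Rounding off this corner gives a balanced curve shorter than $W$, contrary to Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Counting the crossings}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
In each of the two disks, the faces are the nodes of a tree whose edges are dual to the chords. By \eqref{equ:GB}, two geodesic arcs cannot bound a flat disk, so the leaves are marked.

Suppose that the tree has $m$ marked nodes. It has at most $m-2$ nodes of degree three or more, hence at most $2m-2$ faces that are not plain. The sum of $\deg-2$ over a tree is $-2$, and plain faces contribute nothing. So the other faces have total degree at most $4m-6$, and at most $8m-12$ corners at crossings.

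The two disks together have at most $n+1$ marked faces. Lemma~\ref{lem:exchange} gives $N-2\leq8(n+1)-24$, so $N<8n$. As there are $3n-6$ edges, $\gamma$ has fewer than $24n^2$ crossings in all.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:search}]
We use normal coordinates, as in \cite[Section~5.1]{FT}. The sequence of triangles crossed by $\gamma$ is determined by its crossing numbers with the edges and, if it contains a vertex, by the two corners where it starts and ends. There are $O(n^2)(8n)^{3n-6}$ choices. For each one, we unfold the strip of triangles. We test whether it contains the segment between its end vertices or, for a closed strip, a line invariant under its holonomy. We then test simplicity and the angles. Each test takes polynomial time, and we return the shortest curve that passes.
\end{proof}

\section{Almost straight curves}\label{sec:straight}

\begin{defn}
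The \textit{defect} of a closed polygonal curve is the sum, over its corners counted with multiplicity, of the amounts by which the larger angle exceeds $\pi$. A corner whose two angles are at most $\pi$ contributes zero.
\end{defn}

\begin{lem}\label{lem:defect}
Every region of a curve of defect at most $\eta$ has curvature at most $2\pi+\eta$.
\end{lem}

\begin{proof}
An angle of the region that exceeds $\pi$ lies inside an angle of the curve, and there is at most one such angle at each point. Apply \eqref{equ:GB}.
\end{proof}

Put $K=24n^2$. The purpose of this section is the following statement, which makes no assumption on the curvatures.

\begin{prop}\label{prop:almost}
Given $0<\eta<1$, one can compute in time polynomial in $n$ and $1/\eta$ a closed curve that meets $V$, has length at most $W$ and defect at most $\eta$, and consists of at most $K+1$ segments in faces.
\end{prop}

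\subsection{Admissible paths}

Let $q$ be the least power of two such that $\rho=2\pi/q$ satisfies $4(K+2)^2\rho\leq\eta$. Put $a_k=2(k+1)\rho$. Fix an oriented Euclidean chart on each triangle. Passing through a side into the next triangle rotates directions by some angle, which we approximate within $\rho$ by a fixed multiple $r\rho$, with $r$ an integer.

A \textit{cell} is a triple $(k,\tau,j)$, where $0\leq k\leq K$ is its level, $\tau$ is a triangle and $j\in\mathbb{Z}/q\mathbb{Z}$. Its \textit{cone} consists of zero and the vectors that make an angle of at most $a_k$ with the direction $j\rho$ in $\tau$. Its \textit{successor} through a side is $(k+1,\tau',j+r)$, where $\tau'$ is the next triangle. We shall use two properties.
\begin{itemize}
\item[(C1)] After unfolding, the directions in the cone of a cell are interior to the cone of each successor.
\item[(C2)] A cell has at most one predecessor through a given side.
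\end{itemize}

\begin{defn}\label{defn:admissible}
Let $C_0,\dots,C_k$ be cells of levels $0,\dots,k$, with $k\geq1$, where $C_i$ is the successor of $C_{i-1}$ through a side $e_i$. An \textit{admissible path} joins points $x_0,\dots,x_{k+1}$ such that:
\begin{enumerate}
\item $x_i\in e_i$ for $1\leq i\leq k$, while $x_0$ and $x_{k+1}$ are the vertices of $C_0$ and $C_k$ opposite to $e_1$ and $e_k$;
\item $x_{i+1}-x_i$ lies in the cone of $C_i$;
\item for $0<i<k$, the sides $e_i$ and $e_{i+1}$ are distinct, and the cone of $C_i$ contains some vector going from the interior of $e_i$ to the interior of $e_{i+1}$.
\end{enumerate}
Its \textit{ends} are the pairs $(C_0,x_0)$ and $(C_k,x_{k+1})$.
\end{defn}

\begin{lem}\label{lem:corners}
At each interior corner of an admissible path, both angles are at most $\pi+2a_K$.
\end{lem}

\begin{proof}
Outside $V$, this follows from (C1). Suppose that $x_i=\dots=x_l$ is a maximal run at a vertex $y$, say the left end of $e_i,\dots,e_l$. Unfold these sides into rays from $y$ with real arguments $\psi_i<\dots<\psi_l$, and put $J_h=[\psi_h,\psi_h+\pi]$.

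The incoming direction has an argument in $J_i$. For $i\leq h<l$, the vector given by condition (3) has an argument in $J_h\cap J_{h+1}$. The outgoing direction has an argument in $J_l$. Consecutive arguments in this list differ by at most $\pi$, and all the directions lie in the narrow cone of $C_l$. So all the arguments lie in one interval of length $2a_K$.

Thus the path sweeps an angle $\phi$ around $y$ with $|\phi-\pi|\leq2a_K$. If $\phi\leq\theta_y$, its two angles are $\phi$ and $\theta_y-\phi$. Otherwise both are at most $\theta_y<\phi$.
\end{proof}

\subsection{Shortest admissible paths}

\begin{lem}\label{lem:compute}
A shortest admissible path with prescribed ends can be computed in time polynomial in $n$ and $1/\eta$, if there is one.
\end{lem}

\begin{proof}
A \textit{gate} is a cell together with a side through which it is entered. Points on different gates are regarded as different.

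\smallskip
\noindent\textbf{Step 1. The corners lie in a set of polynomial size.}

We call \textit{special} the two prescribed ends and the endpoints of all gates. From the starting point and from each endpoint of a gate, follow the leftmost direction of the cone in each successive cell, for as long as this crosses sides transversely at interior points. Do the same with the rightmost direction. The crossing points obtained are also called special. There are polynomially many special points.

Take a shortest admissible path, and suppose that it turns left at a point $x_i$ interior to $e_i$. Slide $x_i$ along $e_i$ towards the unfolded segment $x_{i-1}x_{i+1}$. This shortens the path and moves the two directions towards each other. The outgoing direction stays in its cone by (C1). So the incoming direction must leave its cone: it is leftmost, and it is transverse to $e_i$. If $x_{i-1}$ is interior to its side, (C1) shows that the path also turns left there. Going backwards, we find that $x_i$ is special. Right turns are symmetric.

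If the path runs straight along $e_i$ through an interior point $x_i$, we move $x_i$ to $x_{i-1}$, which keeps it admissible. After this, the special points cut the path into straight \textit{legs}. Each leg lies in one cell or crosses some gates transversely at interior points.

Admissibility is checked cell by cell, so admissible legs can be concatenated. It therefore suffices to list polynomially many admissible legs that include those of our path, and then to find a shortest path in the resulting graph. Legs within one cell are listed directly.

\smallskip
\noindent\textbf{Step 2. Listing the other legs.}

Fix a special point $p$. A \textit{beam} is the set of straight admissible segments from $p$ that meet the interiors of a given sequence of gates transversely and end on the last one. It is described by an interval of the last gate and the unfolded position of $p$. We construct beams level by level, and record their admissible extensions to special points in the last cell.

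A beam has at most two children, one through each remaining side of that cell. If it has two, one of its segments extends to the vertex $y$ opposite to the gate. Among the beams with two children at a given gate, let $B^*$ be one whose segment $\xi^*$ to $y$ is shortest. We keep both children of $B^*$.

Let $B$ be another such beam. By (C2), going backwards, $B$ and $B^*$ pass through the same cells until they reach a cell that they enter through different sides. Say $B$ enters on the left of $B^*$. We discard the child of $B$ that passes to the right of $y$.

To justify this, let $\xi$ be a segment of that child. It crosses $\xi^*$ at a point $z$ of the common strip of cells. In the unfolding of $B$, the point $y$ is not on the line of $\xi$, so
\[
|pz|_\xi+|zy|>|py|_B\geq|py|_{B^*}=|pz|_{\xi^*}+|zy|.
\]
It is thus strictly shorter to follow $\xi^*$ up to $z$ and then $\xi$. Straightening this path within the cell containing $z$ makes it admissible, because the cone is convex. So no leg of a shortest path begins with $\xi$.

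From one level to the next, the number of beams now grows by at most the number of gates. Hence it remains polynomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
For each pair of ends at the same vertex, we compute a shortest admissible path. We return the shortest of these closed curves that has defect at most $\eta$.

Let $\gamma$ be a curve given by Proposition~\ref{prop:shortest}, started at one of its vertices $v$. In case (1), it crosses at most $K$ edges by Section~\ref{sec:chords}. Choose $C_0$ so that its cone contains the initial direction. Then $\gamma$ is admissible by (C1). In case (2), we use the triangles crossed by a nearby parallel geodesic, to which Section~\ref{sec:chords} also applies. This geodesic supplies the vectors of condition (3), and $\gamma$ is again admissible.

The computed path with the same ends as $\gamma$ has length at most $W$. Its first and last directions are within $2a_K$ of those of $\gamma$, so its angles at $v$ are at most $\pi+4a_K$. By Lemma~\ref{lem:corners}, its defect is at most $(2K+4)a_K\leq\eta$.
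\end{proof}

\section{Thin flat annuli}\label{sec:annuli}

\subsection{Taut curves}\label{sub:taut}

We recall some standard facts on shortest homotopic curves; see \cite{HS}, and \cite{FHS} for the simplicity of shortest representatives. Let $\beta$ be either a Jordan curve in $X\setminus V$ with at least two vertices on each side, or a simple arc with fixed ends on the boundary of a polygonal disk punctured at the vertices.

The infimum of the lengths in the homotopy class of $\beta$ is attained by a limit curve, its \textit{taut form}. This curve is straight except at its \textit{passages} around vertices and around reflex corners of the disk. Each passage sweeps an angle of at least $\pi$. The taut form is a limit of simple curves homotopic to $\beta$, which follow its segments and replace its passages by small circular arcs. It lies in the strip of triangles crossed by $\beta$, and the funnel algorithm computes it in polynomial time.

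The total angle at a vertex or a reflex corner is less than $2\pi$, so the passages around it are nested. Consecutive ones run in opposite directions, since $\beta$ separates, and the swept angles do not increase outwards. Hence \textit{the total turning at such a point lies between zero and the turning of the innermost passage}.

\subsection{Vertices on both sides of an almost straight curve}

\begin{lem}\label{lem:margin}
Let $c$ be a polygonal Jordan curve in $X\setminus V$ of defect $\sigma\leq\varepsilon/10$. Suppose that two points $x,y$ of $c$ are joined to vertices by paths of lengths $t,t'$ running on different sides of $c$. Suppose also that each arc of $c$ between $x$ and $y$ contains a segment of length $3r$ at distance more than $r$ from $V$ and from the corners of $c$. Then
\[
W\leq|c|+2t+2t'-\frac{r\varepsilon^2}{30}.
\]
\end{lem}

\begin{proof}
Keep the middle thirds of the two segments fixed. The rest of $c$ consists of arcs $I\ni x$ and $I'\ni y$, each of length at least $2r$. We move each arc into the disk that contains the corresponding path.

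\smallskip
\noindent\textbf{Step 1. Moving one arc.}

An arc with the same ends as $I$ \textit{cuts off} the vertices lying between it and $I$. When we count their curvature, a vertex on the arc may contribute any fraction of its curvature.

We may assume that the path from $x$ is simple and meets only one vertex $u_1$. Adding it to $I$, back and forth, gives an arc of length $|I|+2t$ through $u_1$. Let $I_1$ be the taut form of the arc that goes around $u_1$ instead. If $I_i$ touches a vertex $u_{i+1}$ not among $u_1,\dots,u_i$, move the innermost passage across $u_{i+1}$ and let $I_{i+1}$ be the new taut form. The lengths do not increase. The process ends with an arc $I_k$ that touches no vertex other than $u_1,\dots,u_k$.

Put $M=\omega(\{u_1,\dots,u_k\})\geq\varepsilon$. Every curvature $m\in[0,M]$ is cut off by one of the arcs constructed, of length at most $|I|+2t$.

Let $\phi_1,\phi_2$ be the angles between $I$ and $I_k$ at their ends. Apply \eqref{equ:GB} to the disk between $I$ and a simple approximation of $I_k$. It shows that $\phi_1+\phi_2$ equals $M$ plus the turning of $I$ and $I_k$ towards that disk. By Section~\ref{sub:taut}, the turning of $I_k$ is nonnegative at each $u_i$, and its sum over the corners of $c$ is at least $-\sigma$. The turning of $I$ is also at least $-\sigma$. So one of $\phi_1,\phi_2$ is at least $(\varepsilon-2\sigma)/2\geq2\varepsilon/5$.

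\smallskip
\noindent\textbf{Step 2. Moving both arcs.}

The same construction for $I'$ gives a number $M'\geq\varepsilon$. The disk into which $I$ moves has curvature $2\pi+\sigma'$ with $|\sigma'|\leq\sigma$. Choose $m\in[0,M]$ and $m'\in[0,M']$ with $m-m'=\sigma'$, and with $m=M$ or $m'=M'$. The corresponding arcs and the fixed segments form a closed curve of length at most $|c|+2t+2t'$. Both of its sides have curvature at most $2\pi$.

Say $m=M$, so that we can use the arc $I_k$. If $|I_k|<r$, we have saved a length of at least $r$, and $r\geq r\varepsilon^2/30$ because $\varepsilon\leq4\pi/3$. Otherwise, the curve turns by at least $2\varepsilon/5$ at one end of $I_k$. It is straight for a length $r$ on both sides of this point, and no vertex is within distance $r$. Cutting this corner saves at least $2r(1-\cos(\varepsilon/5))\geq r\varepsilon^2/30$ and changes the side of no vertex. In both cases Lemma~\ref{lem:reduction} gives the bound.
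\end{proof}

\subsection{Loops around a sharp vertex}

For $0<\sigma<\pi$, let $T_s$ be the disk obtained by gluing the legs of an isosceles triangle with legs $s$ and apex angle $\sigma$. Its boundary is a geodesic loop with one corner of angle $\pi-\sigma$. As $s$ grows, these loops form a family of monogonal trajectories in the sense of \cite[Section~3.2]{FT}. On tetrahedra, the next construction appears in \cite{OV}.

\begin{lem}\label{lem:monogon}
On a flat sphere, let $o$ be a vertex of total angle $\sigma<\pi$, and let $u$ be a nearest other vertex, at distance $R$. Then $T_R$ embeds by a local isometry that sends the glued legs to any given shortest path from $o$ to $u$. The image of $\partial T_R$ meets no vertex other than $u$.
\end{lem}

\begin{proof}
Let $s\leq R$ be the supremum of the values for which such an embedding exists along the given path and meets no vertex other than $o$. The embeddings extend to a continuous map on $T_s$. It embeds the interior, and the image of the boundary avoids the image of the interior.

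The corner maps to a point at distance exactly $s$ from $o$. All other boundary points map closer to $o$, so their images are distinct from that of the corner and are not vertices. If two of them had the same image, the boundary would be tangent to itself with opposite orientations. A geodesic segment cannot do this, since it would have to reverse direction halfway between the two points. Thus $T_s$ is embedded. If $s<R$, the embedding extends further, so $s=R$.
\end{proof}

\section{Computing a simple closed quasigeodesic}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN2}]
For $\eta=1/2,1/4,\dots$, we compute the curve $g$ of Proposition~\ref{prop:almost} and test whether it is balanced. Sums of angles are compared with $2\pi$ by multiplying unit complex numbers and counting turns. If $g$ is balanced, Corollary~\ref{cor:finish} gives a shortest simple closed quasigeodesic. By Lemma~\ref{lem:defect}, this happens as soon as $\eta<2\pi\delta$. This proves the second assertion.

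For the first, it remains to construct a simple closed quasigeodesic when
\begin{equation}\label{equ:eta}
\eta\leq10^{-6}\varepsilon^2/n^3
\end{equation}
and $g$ has a region of curvature $2\pi+\sigma$ with $0<\sigma\leq\eta$. Let $V^+$ be the set of vertices in this region, and let $V^-=V\setminus V^+$.

If $V^-$ is a single vertex $o$, its total angle is $\sigma$. The loop of Lemma~\ref{lem:monogon} then has angles $\pi-\sigma$ and $\pi+\sigma-\omega_u<\pi$ at $u$, so it is a simple closed quasigeodesic. The general case will be reduced to this one.

\smallskip
\noindent\textbf{Step 1. Tightening the boundary.}

Push the boundary of the region slightly inside it. This gives a Jordan curve $\beta$ separating $V^+$ from $V^-$. It crosses edges only near the ends of the segments of $g$, at most $2(K+1)+2(3n-6)\leq72n^2$ times. Let $c$ be its taut form. It consists of at most $72n^2$ segments in faces, and it meets $V$ by \eqref{equ:GB}. Moreover $|c|\leq|g|\leq W$, because a segment of $g$ with the same region on both sides is traced at least twice.

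If $c$ is balanced, we finish with Corollary~\ref{cor:finish}. Otherwise, since $\sigma<\varepsilon$, all of $V^+$ lies in one region $F$ of $c$.

Suppose that $c$ passes twice around a vertex. This vertex is in $V^-$, so the strip between its two innermost passages is on the side of $V^+$. A short arc across the strip cuts that side into two disks. Each contains a vertex, since otherwise $c$ could be shortened in its homotopy class. These two vertices lie in different regions of $c$, a contradiction.

Hence $c$ is a possibly collapsed Jordan curve with vertices in $V^-$. The angles of $F$ are at least $\pi$, and by \eqref{equ:GB} their excesses add up to $\sigma$.

\smallskip
\noindent\textbf{Step 2. Replacing $V^-$ by one vertex.}

Unfolded from the side of $F$, the curve $c$ is a convex arc with total turning $\sigma$. Let $o$ be the center of the rotation by $\sigma$ that matches its two ends. Join the ends to $o$ and glue these two segments. We obtain a convex polygon $\Pi$ around the apex of a cone of angle $\sigma$.

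Put $h=|c|/(2\sin(\sigma/2))$. The unfolding can start anywhere. So the points of $c$ have distance between $h\cos\sigma$ and $h$ from $o$ in the cone, and the radii meet $c$ within $\sigma/2$ of a right angle.

Gluing $\Pi$ to $F$ gives a flat sphere $X'$ with vertices $V^+\cup\{o\}$, all of positive curvature. Let $u\in V^+$ be nearest to $o$, at distance $R$, and let $\gamma=\partial T_R$ be the loop of Lemma~\ref{lem:monogon}. As above, it is a simple closed quasigeodesic of $X'$. We shall prove that it lies in $F$, and hence is one of $X$.

\smallskip
\noindent\textbf{Step 3. A shortest path from $o$ to $u$ leaves $\Pi$ only once.}

Let $d(s)\geq h\cos\sigma$ be the distance in $X'$ from $o$ to $c(s)$. By Toponogov's theorem \cite[Chapter~10]{BBI}, the function $d(s)^2-s^2$ is concave along each side of $c$, so $d''\leq1/d$ there. At a corner, $d'$ increases by at most the turning angle. Its total increase over a period is therefore at most $|c|/(h\cos\sigma)+\sigma\leq3\sigma$. Since $d$ is periodic, $|d'|\leq3\sigma$.

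By the first variation inequality, a shortest path from $o$ meets $c$ within $5\sigma$ of a right angle. If it came back to $c$ from $F$, it would enter $\Pi$ within $6\sigma$ of the direction of $o$. After a further length $h/2$, it would be closer than $0.6h$ to $o$, having already traveled more than $h\cos\sigma$. This is impossible.

The path therefore leaves $\Pi$ at a point $x$ of $c$ and reaches $u$ through $F$. Let $t$ be the length of this last part.

\smallskip
\noindent\textbf{Step 4. The loop avoids $\Pi$.}

Both $\Pi$ and $T_R$ are subsets of the cone of angle $\sigma$, embedded in $X'$ by the exponential map at $o$. It suffices to show that, in the cone, $\Pi$ lies in the interior of $T_R$.

Cut the cone along the ray through $x$ and $u$, and unfold it symmetrically about a vertical axis. Then $\gamma$ is a horizontal segment. The curve $c$ is a concave graph whose ends lie lower than $\gamma$ by $t\cos(\sigma/2)$, and its sides make angles at most $\sigma$ with the horizontal. If $\Pi$ is not in the interior of $T_R$, some vertex $w$ of $c$ is at least as high as $\gamma$. Both arcs of $c$ between $x$ and $w$ then have length at least
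\[
D:=\frac{t}{2\sigma}.
\]

We now return to $X$. Each of these arcs contains a segment in a face of length at least $D/(73n^2)$. This segment is a shortest path. So, with $r=D/(1000n^3)$, its points within distance $2r$ of a given vertex lie in an interval of length $4r$. Removing these $n$ intervals leaves a subsegment of length at least $4r$, because $D/(73n^2)\geq(8n+4)r$.

Apply Lemma~\ref{lem:margin} to a polygonal curve in $F$ parallel to $c$ and arbitrarily close to it. Its defect is $\sigma$. One path runs to $u$ and has length tending to $t$; the other runs to $w$ and has length tending to zero. In the limit,
\[
W\leq|c|+2t-\frac{r\varepsilon^2}{30}\leq W+D\Big(4\sigma-\frac{\varepsilon^2}{30000\,n^3}\Big).
\]
By \eqref{equ:eta}, the right-hand side is less than $W$. This contradiction proves that $\gamma$ lies in $F$.

\smallskip
\noindent\textbf{Step 5. Running time.}

The edges of $X$ cut $F$ into polynomially many convex pieces, which we triangulate. We triangulate $\Pi$ by radii. Segments in faces are shortest paths of $X$. Together with Step~3, this shows that a shortest path from $o$ to $u$ crosses each triangle at most once. The algorithm of Chen and Han \cite{CH} therefore finds $u$ and this path in polynomial time.

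The loop $\gamma$ is the shortest representative of the loop that follows the path from $u$ to $x$, goes once around $c$, and returns. So it has polynomially many segments and can be traced by unfolding. When $V^-=\{o\}$, the same holds with $X'=X$ and a small circle around $o$ in place of $c$.

The algorithm stops at the first $\eta$ for which $g$ is balanced or \eqref{equ:eta} holds. Its running time is thus polynomial in $n$ and $1/\max(\varepsilon,\delta)$.
\end{proof}

\end{document}
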